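\documentclass[aps,onecolumn,10pt,prx]{revtex4-2}
\usepackage{amsmath,mathtools,amsthm,amssymb}
\usepackage{physics}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\F}{\mathbb{F}_2}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\NL}{\mathrm{NL}}
\newcommand{\zin}{\zeta^{\mathrm{in}}}
\newcommand{\zout}{\zeta^{\mathrm{out}}}

\begin{document}

\title{Non-local Stabilizer Entropy: closed-form solutions at arbitrary Schmidt rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The non-local magic of a bipartite pure state is known in closed form for the log-stabilizer fidelity, where the optimal local frame lists the Schmidt coefficients in decreasing order along the computational basis. The same frame is conjectured to be optimal for the stabilizer R\'enyi entropies. At order two, this was known for Schmidt rank at most six and for spectra that are constant on dyadic shells. Here, we prove the conjecture in two regimes of unrestricted rank. At order two, it holds whenever the subleading Schmidt coefficients have $\ell_{4/3}$ norm at most one third of the leading one. This is a full-dimensional set of spectra, defined independently of the system size. For every bipartite pure state, it holds at all integer orders above an explicit threshold, hence at all but finitely many. In both regimes, the non-local stabilizer entropy is an explicit function of the Schmidt spectrum and equals the minimal stabilizer entropy of purification along the unitary orbit of the reduced state. We also show that the ordered frame can fail to be optimal at every order below one half. The conjecture remains open for general spectra at low integer orders.
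\end{abstract}
\maketitle

\section{Introduction}

A quantum computation can be hard to simulate only if it leaves the stabilizer formalism~\cite{AG}. The resource that lets it do so is called \textit{non-stabilizerness}, or \textit{magic}~\cite{BK}. When a state is shared by two parties, some of its magic reflects only their choice of bases. The remainder, obtained by minimizing a magic monotone over local unitaries, is the \emph{non-local magic}~\cite{Cao,QW}. For a pure state it depends only on the Schmidt coefficients $\theta_0\ge\theta_1\ge\dots$, but finding this dependence means solving a non-convex problem on two exponentially large unitary groups.

Viscardi, Leone and Hamma~\cite{VLH} and, independently, Sierant~\cite{S1} solved this problem for the log-stabilizer fidelity. The minimum is attained by the \emph{ordered representative}
\begin{align}\label{eq:rep}
\ket{\psi_\theta}=\sum_x\theta_x\ket{x}_A\ket{x}_B ,
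\end{align}
where bit strings are read as binary integers. Reference~\cite{VLH} also identified this minimum with a magic of purification. It then asked whether a closed form exists for the stabilizer R\'enyi entropies (SREs) $M_\alpha$~\cite{LOH}, and whether the minimizers are the same. The SREs are monotones at integer orders $\alpha\ge2$~\cite{LB} and are widely used in many-body physics. The method that works for the fidelity does not apply to them, because they involve all Pauli expectation values rather than one overlap.

The optimality of Eq.~\eqref{eq:rep} for the SRE was conjectured in Refs.~\cite{TFG,LC1,FG}. For $\alpha=2$, it was proved for two qubits~\cite{QW} and when one party holds a single qubit~\cite{FG}. The strongest results we know of are due to Sierant~\cite{S2}. Also for $\alpha=2$, he proved it for Schmidt rank at most six and for spectra that are constant on each shell $2^{k-1}\le x<2^k$, and he showed that it always holds up to four bits. Both exact families have measure zero once each party holds three qubits. For general integer $\alpha\ge 2$, Liu and Cui showed that the second variation of the SRE at the ordered representative is non-negative, and left global optimality open~\cite{LC2}.

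In this work, we prove global optimality without any bound on the Schmidt rank or any assumption of degeneracy. That is, we establish the formula
\begin{align}\label{eq:main}
M_\alpha^{\NL}(\ket\psi)=\frac{1}{1-\alpha}\log\Phi_\alpha(\theta),\qquad
\Phi_\alpha(\theta)\coloneqq 2^{-n}\sum_{v,w\in\F^n}\Big(\sum_{x\in\F^n}(-1)^{w\cdot x}\,\theta_x\theta_{x\oplus v}\Big)^{2\alpha},
\end{align}
where $\theta$ is padded with zeros to any length $2^n$, in two regimes. Theorem~\ref{th:two} treats $\alpha=2$ and all spectra with $(\sum_{x\ge1}\theta_x^{4/3})^{3/4}\le\theta_0/3$. These include spectra with exponential and power-law tails of any length. Theorem~\ref{th:high} treats \emph{every} spectrum, at all integer orders above an explicit threshold. Some restriction on the order is necessary: Proposition~\ref{prop:low} gives a counterexample for each $0<\alpha<1/2$.

The two proofs follow a common plan. We find a Clifford frame adapted to a given competitor and dephase the competitor in that frame. Its Schmidt spectrum becomes more mixed, and we show that the cost of this mixing exceeds whatever the discarded coherences contributed. What remains is a rearrangement inequality on $\F^n$, which we prove by the compression method of additive combinatorics~\cite{GT,HRY}.

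Since Eq.~\eqref{eq:main} does not depend on the local dimensions, the equivalence between non-local magic and magic of purification~\cite{VLH} extends to the SRE in both regimes.

\section{Preliminaries}

We write $\cP_N$ for the $4^N$ Hermitian Pauli strings on $N$ qubits and $\|\cdot\|_p$ for Schatten and $\ell_p$ norms. A vector on $\F^n$ is \emph{ordered} if it is non-negative and non-increasing in the integer label, and $f^\downarrow$ denotes the ordered rearrangement of $f\ge0$. We use standard facts of matrix analysis as stated in Ref.~\cite{Bhatia}.

\begin{definition}[Non-local stabilizer entropy]
For a pure state $\ket\psi$ of $N$ qubits and $\alpha>0$, $\alpha\neq1$, let
\begin{align}
\zeta_\alpha(\psi)\coloneqq2^{-N}\sum_{P\in\cP_N}|\bra\psi P\ket\psi|^{2\alpha},\qquad M_\alpha(\ket\psi)\coloneqq\frac{\log\zeta_\alpha(\psi)}{1-\alpha}.
\end{align}
Across a bipartition $A|B$, we set $M^{\NL}_\alpha(\ket\psi)\coloneqq\min_{U_A,U_B}M_\alpha(U_A\otimes U_B\ket\psi)$.
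\end{definition}

The quantity $\zeta_\alpha$ is Clifford invariant, multiplicative, and equal to one on stabilizer states. For $\alpha>1$ we must maximize it. Adding local ancillas in the state $\ket0$ can only enlarge the maximum, and it does not change the value at $\ket{\psi_\theta}$. In proving Eq.~\eqref{eq:main}, we may therefore give both parties $n$ qubits, with $n$ as large as we wish. Put $d=2^n$ and identify $\ket X=\sum_{x,y}X_{xy}\ket x\ket y$ with the matrix $X$, whose singular values are the Schmidt coefficients. For integer $\alpha$,
\begin{align}
\zeta_\alpha(X)=d^{-2}\sum_{P,Q\in\cP_n}m_{PQ}(X)^{2\alpha},\qquad m_{PQ}(X)\coloneqq\tr(X^\dagger PXQ)=\bra XP\otimes Q^T\ket X .
\end{align}
We use this homogeneous expression for unnormalized $X$ as well. By Lemma~\ref{lem:psd}, it suffices to maximize over $X\ge0$ with eigenvalues $\theta$.

\begin{definition}[Code forms]
For a linear code $\cC\subseteq\F^m$, let $\cC(n)$ be the set of tuples $(x_1,\dots,x_m)$ of $n$-bit strings whose $k$-th bits form a word of $\cC$ for every $k$. Set
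\begin{align}
T_\cC(f_1,\dots,f_m)\coloneqq\sum_{x\in\cC(n)}\prod_{i=1}^mf_i(x_i).
\end{align}
\end{definition}

Two codes will appear. The even-weight code of length $2\alpha$, with all arguments equal, gives
\begin{align}
\cE(h)\coloneqq\sum_{x_1\oplus\dots\oplus x_{2\alpha}=0}\prod_ih(x_i)=2^{-n}\sum_w\Big(\sum_x(-1)^{w\cdot x}h(x)\Big)^{2\alpha}.
\end{align}
The code $\cC_\alpha$ of length $4\alpha$ consists of the words $(c,c)$ and $(c,c\oplus\mathbf 1)$ with $c$ of even weight. It gives
\begin{align}\label{eq:shifts}
\Phi_\alpha(f)=\sum_{v}\cE\big(f(\cdot)f(\cdot\oplus v)\big)=T_{\cC_\alpha}(f,\dots,f).
\end{align}
In the same way, summing over the $Z$-part of the Pauli strings shows that $\zeta_\alpha(\psi)$ is $T_{\cC_\alpha}$ evaluated on the amplitudes of $\psi$, with a fixed half of the arguments conjugated. In particular $\zeta_\alpha(\operatorname{diag}f)=\Phi_\alpha(f)$ for real $f$. Thus Eq.~\eqref{eq:main} is the statement that $\zeta_\alpha(X)\le\Phi_\alpha(\theta)$ for all $X\ge0$ with eigenvalues $\theta$.

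The code $\cC_2$ is the self-dual extended Hamming code. We identify words with their supports. Besides the empty and the full word, $\cC_2$ has $14$ words of weight four, and any three positions lie in exactly one of these. For Hermitian $X$ we have $\zeta_2(X)=\Lambda(X,\dots,X)$, where
\begin{align}\label{eq:Lambda}
\Lambda(X_1,\dots,X_8)\coloneqq\bra\Omega\tilde X_1\otimes\dots\otimes\tilde X_8\ket\Omega,\qquad\ket\Omega\coloneqq\sum_{x\in\cC_2(n)}\ket{x_1,\dots,x_8}.
\end{align}
Here $\tilde X_i=X_i^T$ in the four conjugated positions, and $\tilde X_i=X_i$ in the others.

\section{A closed-form expression for the non-local stabilizer entropy}

\subsection{Order two}

We begin with the order used in most applications.

\begin{theorem}[Non-local stabilizer entropy of order two]\label{th:two}
Let $\ket\psi$ be a pure state of any number of qubits whose Schmidt coefficients across $A|B$ satisfy
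\begin{align}\label{eq:cond}
\Big(\sum_{x\ge1}\theta_x^{4/3}\Big)^{3/4}\le\frac{\theta_0}{3}.
\end{align}
Then $M_2^{\NL}(\ket\psi)=-\log\Phi_2(\theta)$, and the minimum is attained by the ordered representative.
\end{theorem}

\begin{proof}
Rescale so that $\theta_0=1$. Let $X\ge0$ have eigenvalues $\theta$ and maximize $\zeta_2$, so that $\zeta_2(X)\ge\Phi_2(\theta)$. We prove the reverse inequality.

\emph{Choice of frame.} Let $u$ be the leading unit eigenvector of $X$. By Lemmas~\ref{lem:leading} and~\ref{lem:fid}, after conjugating $X$ by a Clifford unitary we have $|\braket{0}{u}|^2\ge29/30$. Separate the basis vector $\ket0$ from the rest:
\begin{align}
X=\begin{pmatrix}1-\ell&b^\dagger\\ b&Y\end{pmatrix}.
\end{align}
Since $X\ge\ketbra{u}{u}$, we have $0\le\ell\le1/30$. Since $X^2\le X$, we have $\|b\|^2\le(1-\ell)-(1-\ell)^2\le\ell$. Let $\nu_1\ge\nu_2\ge\dots$ be the eigenvalues of $Y$. Cauchy interlacing and the trace give
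\begin{align}\label{eq:interlace}
\nu_x\ge\theta_x,\qquad\sum_{x\ge1}(\nu_x-\theta_x)=\ell,\qquad\text{hence}\qquad\nu_1\le\tfrac13+\ell\le\tfrac{11}{30}.
\end{align}
Define the ordered vectors $f=(1-\ell,\nu_1,\nu_2,\dots)$ and $h=(\operatorname{diag}X)^\downarrow$. Then $h_0=f_0$, and $(h_x)_{x\ge1}$ is majorized by $(f_x)_{x\ge1}$ by Schur's theorem. Put $\Delta=\sum_{x\ge1}(f_x^4-h_x^4)$.

\emph{Contribution of the coherences.} We dephase one qubit at a time. Let $X^{(0)}=X$ and
\begin{align}
X^{(k)}=\tfrac12\big(X^{(k-1)}+Z_kX^{(k-1)}Z_k\big),\qquad O_k=X^{(k-1)}-X^{(k)}=\begin{pmatrix}0&b_k^\dagger\\ b_k&N_k\end{pmatrix}.
\end{align}
Both matrices have $\|\cdot\|_{4/3}\le\|X\|_{4/3}$. Insert $X^{(k-1)}=X^{(k)}+O_k$ into Eq.~\eqref{eq:Lambda} and expand. The matrix $X^{(k)}$ preserves the $k$-th bit and $O_k$ flips it. Hence a term vanishes unless the positions of $O_k$ form a word of $\cC_2$. Each of the $15$ non-empty words contains a word of weight four, so Eq.~\eqref{eq:young43} of Lemma~\ref{lem:young} gives
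\begin{align}\label{eq:gainstep}
\zeta_2(X^{(k-1)})-\zeta_2(X^{(k)})\le15\,\|X\|_{4/3}^4\,\tr O_k^4\le28\,\tr O_k^4 .
\end{align}
The last step uses Eq.~\eqref{eq:cond} and $15(1+3^{-4/3})^3<28$.

Let $Y_k$ be the lower right block of $X^{(k)}$. The restriction of $Z_k$ to this block commutes with $Y_k$ and anticommutes with $N_k$. In particular $N_k$ has a symmetric spectrum, so $2\|N_k\|_\infty^4\le\tr N_k^4$. Therefore
\begin{align}\label{eq:O4}
\tr O_k^4=\tr N_k^4+4\|N_kb_k\|^2+2\|b_k\|^4\le2\tr N_k^4+4\|b_k\|^4 .
\end{align}
Both $Y_k\pm N_k$ are positive semidefinite, so
\begin{align}
0\le\tr\big[(Y_k+N_k)N_k(Y_k-N_k)N_k\big]=\tr\big[(Y_kN_k)^2\big]-\tr N_k^4 .
\end{align}
Also $\tr[Y_k^2N_k^2]\ge\tr[(Y_kN_k)^2]$ by Cauchy--Schwarz, and traces that are odd in $N_k$ vanish. It follows that
\begin{align}\label{eq:seven}
\tr Y_{k-1}^4-\tr Y_k^4=4\tr\big[Y_k^2N_k^2\big]+2\tr\big[(Y_kN_k)^2\big]+\tr N_k^4\ge7\tr N_k^4 .
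\end{align}
The left side sums over $k$ to $\Delta$. The vectors $b_k$ have disjoint supports and sum to $b$, so $\sum_k\|b_k\|^4\le\ell^2$. Finally, $X^{(n)}$ is diagonal, and $\zeta_2(X^{(n)})\le\Phi_2(h)$ by Lemma~\ref{lem:rearr}(a). Combining Eqs.~\eqref{eq:gainstep}, \eqref{eq:O4} and \eqref{eq:seven}, we obtain
\begin{align}\label{eq:gain}
\zeta_2(X)\le\Phi_2(h)+8\Delta+112\,\ell^2\le\Phi_2(h)+8\Delta+4\ell .
\end{align}

\emph{Cost of mixing the spectrum.} Every vector $g$ on the segments $[h,f]$ and $[f,\theta]$ is ordered, with $g_0\ge29/30$ and $g_1\le11/30$. In particular $56(g_0^2-g_1^2)^2\ge56\,(4/5)^2>32$. By Eq.~\eqref{eq:gradtail} of Lemma~\ref{lem:grad}, the partial derivatives of $\Phi_2(g)-8\sum_{x\ge1}g_x^4$ are then non-increasing in $x\ge1$. The partial sums of $f-h$ are non-negative, and both its zeroth entry and its total vanish. Summing by parts and integrating along $[h,f]$ gives
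\begin{align}\label{eq:loss1}
\Phi_2(f)-\Phi_2(h)\ge8\Delta .
\end{align}
Next, the bound $7(g_0+g_y)^4(g_0-g_y)^3$ of Eq.~\eqref{eq:gradtop} is increasing in $g_0$ and log-concave in $g_y$. It is therefore at least the smaller of $7(29/30)^7$ and $7(4/3)^4(3/5)^3$, and both exceed $4$. By Eq.~\eqref{eq:interlace}, the derivative of $\Phi_2$ in the direction $\theta-f$ is $\sum_{y\ge1}(\nu_y-\theta_y)(\partial_0-\partial_y)\Phi_2\ge4\ell$. Hence
\begin{align}\label{eq:loss2}
\Phi_2(\theta)-\Phi_2(f)\ge4\ell .
\end{align}
Equations~\eqref{eq:gain}--\eqref{eq:loss2} give $\zeta_2(X)\le\Phi_2(\theta)$.
\end{proof}

For geometric spectra, such as that of a truncated two-mode squeezed vacuum, the formula factorizes. These spectra were studied under the conjecture in Ref.~\cite{LC2}.

\begin{corollary}
If $\theta_x^2\propto q^x$ for $0\le x<2^n$ and $q\le0.08$, then
\begin{align}
M_2^{\NL}(\ket\psi)=\sum_{k=0}^{n-1}\log\frac{(1+q_k)^4}{1+14q_k^2+q_k^4},\qquad q_k=q^{2^k}.
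\end{align}
\end{corollary}
\begin{proof}
Equation~\eqref{eq:cond} holds because $q^{2/3}/(1-q^{2/3})<0.23<3^{-4/3}$. The vector $\theta$ is proportional to the tensor product of the vectors $(1,\sqrt{q_k})$, and $\Phi_2(f_0,f_1)=f_0^8+14f_0^4f_1^4+f_1^8$.
\end{proof}

\begin{remark}
In the paramagnetic phase of the infinite transverse-field Ising chain, the half-chain Schmidt probabilities are proportional to $\prod_{j\ge0}q^{(2j+1)n_j}$ with $n_j\in\{0,1\}$. Here $q$ is the elliptic nome whose modulus is the ratio of coupling to field~\cite{PE}. Equation~\eqref{eq:cond} reads $\prod_j(1+q^{2(2j+1)/3})\le1+3^{-4/3}$, which holds for $q\le0.1$. Theorem~\ref{th:two} therefore applies to every finite truncation of this spectrum once the field is at least $1.12$ times its critical value.
\end{remark}

\subsection{Arbitrary states at high order}

We now drop all assumptions on the spectrum. Let $\sum_x\theta_x^2=1$, and let $\theta_{\min}$ be the smallest non-zero Schmidt coefficient. Let $2^s$ be the largest power of two that divides the multiplicity of every non-zero coefficient. Removing $s$ Bell pairs leaves the spectrum $\vartheta_j=2^{s/2}\theta_{2^sj}$, for which $\Phi_\alpha(\vartheta)=\Phi_\alpha(\theta)$. Padding with zeros, we define
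\begin{align}
\delta\coloneqq\sum_{j\ge0}(\vartheta_{2j}-\vartheta_{2j+1})^2,\qquad\gamma\coloneqq\frac{\delta}{16(s+1)} .
\end{align}
By the maximality of $s$, we have $0<\delta\le1$ for every state.

\begin{theorem}[Non-local stabilizer entropy of high order]\label{th:high}
For every bipartite pure state of qubits, Eq.~\eqref{eq:main} holds for all integers
\begin{align}\label{eq:threshold}
\alpha\ge\frac2\gamma\,\ln\frac{10}{\gamma\,\theta_{\min}^2},
\end{align}
and the minimum is attained by the ordered representative.
\end{theorem}

\begin{proof}
Take $n>s$. Write $\lambda_j=\vartheta_j^2$, let $r$ be the number of non-zero $\lambda_j$, and put $\mu=\lambda_{r-1}$. Then $\theta_{\min}^2\le\mu\le1/r$. From $\gamma\le1/16$ and $\alpha e^{-\gamma\alpha/2}\le2/(e\gamma)$ we get $12\alpha(1-\gamma)^{\alpha-1}\le(10/\gamma)e^{-\gamma\alpha/2}$. Thus Eq.~\eqref{eq:threshold} implies
\begin{align}\label{eq:small}
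128\,\alpha^2(1-\gamma)^{2\alpha-2}\le\mu^2 .
\end{align}
The probability vector $\lambda$ is supported on a subgroup with fewer than $2r$ elements. Its convolution powers therefore obey
\begin{align}\label{eq:return}
\lambda^{*2j}(0)=\|\lambda^{*j}\|_2^2\ge\frac1{2r}\ge\frac\mu2\qquad(j\ge1).
\end{align}

\emph{Choice of frame.} Let $X\ge0$ have eigenvalues $\theta$. By Lemma~\ref{lem:frame}, after a Clifford conjugation there is a $k\le s$ such that $|m_{PQ}(X)|\le1-2\gamma$ for all pairs outside
\begin{align}\label{eq:L}
\cL=\big\{(Z^a\otimes R,\;Z^b\otimes R):a,b\in\F^{n-k},\ R\in\cP_k\big\}.
\end{align}
Split $\zeta_\alpha=\zin+\zout$ into the contributions of the pairs inside and outside $\cL$. Since $d^{-2}\sum_{P,Q}m_{PQ}^2=1$, we have $\zout(X)\le(1-\gamma)^{2\alpha-2}$.

For the rest of the proof, $X_{xy}$ denotes the $2^k\times2^k$ block of $X$ with labels $x,y\in\F^{n-k}$, and $\Pi_x$ is the projector onto block $x$. The numbers $p(x,y,S)=2^{-k}|\tr(SX_{xy})|^2$, with $S\in\cP_k$, form a probability distribution with marginal $p(x)=\tr(\Pi_xX^2)$. Define signs by $RSR=\chi_R(S)S$. Averaging over $a$ gives
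\begin{align}\label{eq:zin}
\zin(X)=\E_{b,R}\,\cE(h_{b,R}),\qquad h_{b,R}(x)\coloneqq\sum_{y,S}(-1)^{b\cdot y}\chi_R(S)\,p(x,y,S),
\end{align}
with $b$ and $R$ uniform. Note that $|h_{b,R}(x)|\le p(x)$.

Because $k\le s$, we can write $X=\sum_j\theta_{2^kj}E_j$, where the $E_j$ are projectors of rank $2^k$ that sum to the identity. The matrix $B_{xj}=2^{-k}\tr(\Pi_xE_j)$ is doubly stochastic, and $p(x)=\sum_jB_{xj}\lambda^{(k)}_j$ with $\lambda_j^{(k)}=2^k\theta_{2^kj}^2$. For $h=h_{b,R}$, the partial sums of $|h|^\downarrow$ are thus at most those of $\lambda^{(k)}$. Lemma~\ref{lem:rearr}(a) gives $\cE(h)\le\cE(|h|^\downarrow)$. By Lemma~\ref{lem:rearr}(b) and summation by parts, we may then replace the factors $|h|^\downarrow$ by $\lambda^{(k)}$ one at a time:
\begin{align}\label{eq:replace}
\cE(h)\le\sum_xg(x)\,|h|^\downarrow(x)\le\cE(\lambda^{(k)}),\qquad g\coloneqq(\lambda^{(k)})^{*(2\alpha-1)} .
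\end{align}
The same lemma shows that $g$ is ordered.

If $k<s$, then $\cE(\lambda^{(k)})=2^{k-s}\cE(\lambda)\le\cE(\lambda)/2$. Equations~\eqref{eq:small} and \eqref{eq:return} give $\zout(X)\le\mu/4\le\cE(\lambda)/2$. Hence $\zeta_\alpha(X)\le\cE(\lambda)\le\Phi_\alpha(\vartheta)$, as required. From now on $k=s$. Let
\begin{align}
D=2^{-s}\sum_x\tr(X_{xx})\,\Pi_x,\qquad\epsilon=1-\|D\|_2^2=1-\sum_xp(x,x,I).
\end{align}

\emph{Loss inside $\cL$.} Hermiticity gives $p(x,y,S)=p(y,x,S)$. Positivity gives $\|X_{xy}\|_1^2\le\tr X_{xx}\,\tr X_{yy}$, and hence
\begin{align}
p(x,y,S)^2\le p(x,x,I)\,p(y,y,I).
\end{align}
So $p(x,y,S)$ can exceed $p(x,x,I)$ only if $p(y,y,I)>p(x,x,I)$. By symmetry, the triples obeying the latter condition have total mass at most $\epsilon/2$. With $p_{\max}(x)=\max_{y,S}p(x,y,S)$, it follows that $\sum_xp_{\max}(x)\le1-\epsilon/2$. Orthogonality of characters gives $\E\,h_{b,R}(x)^2\le p(x)\,p_{\max}(x)$, and so
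\begin{align}\label{eq:mass}
\E\|h_{b,R}\|_1\le\sum_x\frac{p(x)+p_{\max}(x)}2\le1-\frac\epsilon4 .
\end{align}
Let $g_*=g(r-1)$. Then $g_*\ge\mu\,\lambda^{*(2\alpha-2)}(0)\ge\mu^2/2$. The vector $(g-g_*)_+$ is ordered and equals $g-g_*$ on the support of $\lambda$. We can therefore sharpen Eq.~\eqref{eq:replace} to
\begin{align}
\cE(h)\le\sum_x\big(g(x)-g_*\big)_+\,|h|^\downarrow(x)+g_*\|h\|_1\le\cE(\lambda)-g_*\big(1-\|h\|_1\big).
\end{align}
Together with Eqs.~\eqref{eq:zin} and \eqref{eq:mass}, this yields
\begin{align}\label{eq:inside}
\zin(X)\le\cE(\lambda)-\frac{\mu^2}{8}\,\epsilon .
\end{align}

\emph{Gain outside $\cL$.} We write $D$ as the mean of two different random matrices, both with $\|\cdot\|_2=1$. The first is $WXW$, with $W=Z^a\otimes R$ uniformly random. It has the same values of $|m_{PQ}|$ as $X$. The second is $\Theta_\pi=2^{-s/2}\sum_x\vartheta_{\pi(x)}\Pi_x$, where the random permutation $\pi$ comes from a Birkhoff decomposition of $B$. Both have mean squared distance $\epsilon$ from $D$.

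For $(P,Q)\notin\cL$, either $m_{PQ}(\Theta_\pi)=0$, or there is a $v\ne0$ with
\begin{align}
|m_{PQ}(\Theta_\pi)|\le\sum_x\vartheta_{\pi(x)}\vartheta_{\pi(x\oplus v)}\le2\sum_j\vartheta_{2j}\vartheta_{2j+1}=1-\delta\le1-2\gamma .
\end{align}
Here we used that pairing consecutive entries maximizes the sum of products over a perfect matching. Both random matrices thus lie in the set of Hermitian $V$ with
\begin{align}
\|V\|_2\le1,\qquad\tfrac12\bra V(I\pm P\otimes Q^T)\ket V\le1-\gamma\quad\text{for all }(P,Q)\notin\cL .
\end{align}
This set is convex, and $|m_{PQ}(V)|\le1-\gamma$ on it for $(P,Q)\notin\cL$. Along a segment $D+tK$ in the set, Parseval's identity gives
\begin{align}
d^{-2}\sum_{P,Q} m_{PQ}^2\le1,\qquad d^{-2}\sum_{P,Q}\dot m_{PQ}^2\le4\|K\|_2^2,\qquad d^{-2}\sum_{P,Q}\ddot m_{PQ}^2=4\|K\|_2^4 .
\end{align}
Consequently
\begin{align}
\Big|\frac{d^2}{dt^2}\zout(D+tK)\Big|\le\big[8\alpha(2\alpha-1)+4\alpha\big](1-\gamma)^{2\alpha-2}\|K\|_2^2\le16\alpha^2(1-\gamma)^{2\alpha-2}\|K\|_2^2 .
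\end{align}
Apply Taylor's formula at $D$ to each of the two random matrices. The linear terms average to zero, so
\begin{align}\label{eq:outside}
\zout(X)\le\E_\pi\,\zout(\Theta_\pi)+16\alpha^2(1-\gamma)^{2\alpha-2}\epsilon\le\Phi_\alpha(\vartheta)-\cE(\lambda)+\frac{\mu^2}8\,\epsilon .
\end{align}
The last step uses Eq.~\eqref{eq:small}, the identity $\zout(\Theta_\pi)=\Phi_\alpha(\vartheta\circ\pi)-\cE(\lambda\circ\pi)$, and Lemma~\ref{lem:rearr}(c). Adding Eqs.~\eqref{eq:inside} and \eqref{eq:outside} proves the theorem.
\end{proof}

\begin{remark}
The threshold depends only on the non-zero Schmidt coefficients, and only logarithmically on the smallest one. We have not optimized its constants. For Schmidt rank $\chi$, evaluating Eq.~\eqref{eq:main} at a given order takes $O(\chi^2\log\chi)$ arithmetic operations, using one Walsh--Hadamard transform for each shift $v$.
\end{remark}

\subsection{Failure at low order}

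The conjecture has also been stated without restriction on the order~\cite{LC2}. In that generality it is false.

\begin{proposition}\label{prop:low}
For each $0<\alpha<1/2$ and all sufficiently small $t>0$, the state $\ket\psi\propto(\ket{0}_A\ket0_B+t\ket{1}_A\ket1_B)^{\otimes3}$ has strictly smaller $M_\alpha$ than its ordered representative.
\end{proposition}
\begin{proof}
Put $p=2\alpha<1$. The common normalization is $1+O(t^2)$. By multiplicativity,
\begin{align}
\zeta_\alpha(\psi)=\big(1+\tfrac12(2t)^p+O(t^2)\big)^3=1+\tfrac32(2t)^p+\tfrac34\,4^p\,t^{2p}+o(t^{2p}).
\end{align}
The ordered spectrum is proportional to $f=(1,t,t,t,t^2,t^2,t^2,t^3)$. For $v\neq0$, the sum $\sum_x(-1)^{w\cdot x}f_xf_{x\oplus v}$ vanishes for the half of the $w$ with $w\cdot v=1$. For the other half, it equals $2t(1+O(t))$ if $v\in\{1,2,3\}$, equals $2t^2(1+O(t))$ if $v\in\{4,5,6\}$, and is $O(t^3)$ if $v=7$. For $v=0$ it is $1+O(t^2)$. Hence
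\begin{align}
\zeta_\alpha(\psi_\theta)=1+\tfrac32(2t)^p+\tfrac32\,2^p\,t^{2p}+o(t^{2p}).
\end{align}
Since $4^p<2\cdot2^p$, we have $\zeta_\alpha(\psi)<\zeta_\alpha(\psi_\theta)$ for small $t$. For $\alpha<1$, $M_\alpha$ increases with $\zeta_\alpha$.
\end{proof}

\section{Non-local stabilizer entropy as magic of purification}

Following Ref.~\cite{VLH}, let $M_\alpha^{\mathrm{pur}}(\rho)$ be the infimum of $M_\alpha$ over all purifications of $\rho$, with any number of auxiliary qubits. A priori, a larger auxiliary system could lower this value. In the two regimes above it cannot lower the minimum along the unitary orbit.

\begin{corollary}\label{cor:pur}
Let $\rho_A$ have eigenvalues $\theta_x^2$, and let $(\theta,\alpha)$ satisfy the hypothesis of Theorem~\ref{th:two} or of Theorem~\ref{th:high}. Then, for every purification $\ket\rho_{AB}$,
\begin{align}
\min_{U_A}M_\alpha^{\mathrm{pur}}(U_A\rho_AU_A^\dagger)=M_\alpha^{\NL}(\ket\rho_{AB})=\frac{\log\Phi_\alpha(\theta)}{1-\alpha}.
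\end{align}
\end{corollary}
\begin{proof}
Every purification of every $U_A\rho_AU_A^\dagger$ has Schmidt coefficients $\theta$. Its SRE is therefore at least the right side, whatever the size of the auxiliary system. Equality holds for $\ket{\psi_\theta}$, which purifies a state on the orbit.
\end{proof}

\begin{remark}
Under the same hypotheses, Eq.~\eqref{eq:main} also solves the $m$-partite problem for states $\sum_x\theta_x\ket{\phi^1_x}\cdots\ket{\phi^m_x}$ in which each family $\{\ket{\phi^j_x}\}_x$ is orthonormal. Merging the last $m-1$ parties gives the lower bound. It is attained by $\sum_x\theta_x\ket x^{\otimes m}$, which is Clifford equivalent to $\ket{\psi_\theta}$ with ancillas.
\end{remark}

\section{Conclusions}

We have shown that the frame which minimizes the log-stabilizer fidelity also minimizes the stabilizer R\'enyi entropy of every bipartite pure state, at all but finitely many integer orders. At order two, it does so on an explicit full-dimensional set of spectra of arbitrary rank. At orders below one half, the two minimizers can differ.

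These results do not settle the conjecture in full. Order two remains open for spectra covered neither by Eq.~\eqref{eq:cond} nor by Ref.~\cite{S2}, such as those of large critical systems. The threshold in Eq.~\eqref{eq:threshold} is also not uniform, since it diverges when the coefficients become nearly degenerate in pairs. In both proofs, a gap in the spectrum selects the Clifford frame in which we dephase. Nearly flat spectra, which have no such gap, are the natural next case.

\appendix
\section{Lemmata}

The first lemma is due to Sierant~\cite{S2} for $\alpha=2$ and to Liu and Cui~\cite{LC2} for integer $\alpha$. We recall its proof.

\begin{lemma}[Reduction to positive matrices]\label{lem:psd}
For integer $\alpha$, the maximum of $\zeta_\alpha$ over matrices with singular values $\theta$ is attained at some $X\ge0$.
\end{lemma}
\begin{proof}
Let $\Theta=\operatorname{diag}\theta$ and $K_U=d^{-1}\sum_P(\Theta^{1/2}U^\dagger PU\Theta^{1/2})^{\otimes2\alpha}$. Then $\zeta_\alpha(U\Theta V^\dagger)=\tr(K_UK_V)$. By Cauchy--Schwarz, this is at most the geometric mean of $\zeta_\alpha(U\Theta U^\dagger)$ and $\zeta_\alpha(V\Theta V^\dagger)$.
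\end{proof}

The next proof is a two-point compression. For a single linear equation, that is, for the even-weight code, a rearrangement inequality of this kind was obtained by compression in Ref.~\cite{HRY}.

\begin{lemma}[Rearrangement]\label{lem:rearr}
Let $\cC\subseteq\F^m$ be a linear code, and let $f,f_1,\dots,f_m\ge0$ be functions on $\F^n$.
\begin{itemize}
\item[(a)] $T_\cC(f_1,\dots,f_m)\le T_\cC(f_1^\downarrow,\dots,f_m^\downarrow)$. In particular, $\Phi_\alpha(f)\le\Phi_\alpha(f^\downarrow)$.
\item[(b)] If all arguments other than $f_i$ are ordered, the coefficient of $f_i(x)$ in $T_\cC$ is an ordered function of $x$.
\item[(c)] $\Phi_\alpha(f)-\cE(f^2)$ does not decrease when $f$ is replaced by $f^\downarrow$.
\end{itemize}
\end{lemma}
\begin{proof}
Fix $v\ne0$, and let $H$ be the subspace of strings that vanish at the leading bit of $v$. Then $y<y\oplus v$ for all $y\in H$. On $H$, put $f_i^\pm(y)=\frac12[f_i(y)\pm f_i(y\oplus v)]$. Every $x\in\cC(n)$ is uniquely of the form $x_i=y_i\oplus c_iv$, with $y\in\cC(n)\cap H^m$ and $c\in\cC$. Summing over $c$ gives
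\begin{align}\label{eq:polar}
T_\cC(f_1,\dots,f_m)=|\cC|\sum_{y\in\cC(n)\cap H^m}\ \sum_{S\in\cC^\perp}\ \prod_{i\in S}f_i^-(y_i)\prod_{i\notin S}f_i^+(y_i).
\end{align}
For every $i$, move the larger value in each pair $\{y,y\oplus v\}$ to $y$. This keeps $f_i^+\ge0$ and replaces $f_i^-$ by $|f_i^-|$, so no term of Eq.~\eqref{eq:polar} decreases. If anything changes, $\sum_{i,x}x\,f_i(x)$ strictly decreases. There are finitely many rearrangements, so repeating with different $v$ ends at functions that no such step changes. These are ordered, because any two labels $x<x'$ form a pair for $v=x\oplus x'$. This proves (a).

For (b), the difference between the coefficients at $x<x'$ is the derivative of Eq.~\eqref{eq:polar} with respect to $f_i^-(x)$, for $v=x\oplus x'$. It is non-negative, since $f_j^\pm\ge0$ for ordered $f_j$.

For (c), the expression is the sum in Eq.~\eqref{eq:shifts} over the non-zero shifts. Consider one step in direction $v$. The shifts outside $\{0,v\}$ make up the terms of Eq.~\eqref{eq:polar} with $y_1\neq y_{2\alpha+1}$, and these do not decrease. The term with shift $v$ depends only on the function $f(x)f(x\oplus v)$, which the step leaves unchanged.
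\end{proof}

\begin{lemma}[Gradient bounds]\label{lem:grad}
At every ordered vector $g$,
\begin{align}
(\partial_0-\partial_y)\Phi_2&\ge7\,(g_0+g_y)^4(g_0-g_y)^3 &&(0<y),\label{eq:gradtop}\\
(\partial_x-\partial_y)\Phi_2&\ge56\,(g_0^2-g_1^2)^2\,(g_x^3-g_y^3) &&(0<x<y).\label{eq:gradtail}
\end{align}
\end{lemma}
\begin{proof}
For $0\le x<y$, use Eq.~\eqref{eq:polar} with $\cC=\cC_2=\cC_2^\perp$ and $v=x\oplus y$. Write $a=g^+$ and $b=g^-$. Then $\partial_x-\partial_y=\partial/\partial b_x$. Since $a,b\ge0$, we obtain a lower bound by keeping any subset of the tuples.

For $x=0$, keep the zero tuple. It contributes $16(a_0^8+14a_0^4b_0^4+b_0^8)$, whose derivative is at least $896\,a_0^4b_0^3$. This is Eq.~\eqref{eq:gradtop}.

For $x>0$, keep the $14$ tuples that equal $x$ on a word of weight four and $0$ elsewhere. Twelve words meet a given word of weight four in exactly two positions, so each tuple contributes
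\begin{align}
16\big[(a_0^4+b_0^4)(a_x^4+b_x^4)+12\,a_0^2b_0^2\,a_x^2b_x^2\big].
\end{align}
Using $a_0^4+b_0^4\ge2a_0^2b_0^2$, its derivative is at least
\begin{align}
128\,a_0^2b_0^2\,(b_x^3+3a_x^2b_x)=4\,(g_0^2-g_v^2)^2(g_x^3-g_y^3).
\end{align}
As $g_v\le g_1$, Eq.~\eqref{eq:gradtail} follows.
\end{proof}

Call a set of four positions a \emph{basis} if it is not a word of $\cC_2$. The following is a Schatten-norm counterpart of the rank bounds for projectors in Ref.~\cite{S2}, obtained by a H\"older argument in the spirit of Ref.~\cite{Finner}.

\begin{lemma}[Young-type inequality]\label{lem:young}
Let $J$ be a random basis and put $1/p_i=\Pr[i\in J]$. For Hermitian $X_1,\dots,X_8$,
\begin{align}
|\Lambda(X_1,\dots,X_8)|\le\prod_i\|X_i\|_{p_i}.
\end{align}
In particular, if $S$ is a word of weight four, then
\begin{align}\label{eq:young43}
|\Lambda(X_1,\dots,X_8)|\le\prod_{i\in S}\|X_i\|_4\prod_{i\notin S}\|X_i\|_{4/3}.
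\end{align}
\end{lemma}
\begin{proof}
Neither a basis nor its complement contains a non-empty word. The restriction of $\cC_2(n)$ to either set is therefore a bijection onto $(\F^n)^4$. It follows that the partial trace of $\ketbra{\Omega}{\Omega}$ onto a basis is the identity.

Diagonalize each $\tilde X_i$, with eigenvalues $\sigma_i(j)$. Then $\Lambda=\sum_{j_1,\dots,j_8}w(j)\prod_i\sigma_i(j_i)$, where $w\ge0$ and the marginal of $w$ on every basis is identically one. Bound the factors with $p_i=\infty$ by $\|X_i\|_\infty$. The modulus of the remaining product is $\prod_J\big(\prod_{i\in J}|\sigma_i(j_i)|^{p_i}\big)^{\Pr[J]}$. By H\"older's inequality, its sum against $w$ is at most
\begin{align}
\prod_J\Big(\prod_{i\in J}\|X_i\|_{p_i}^{p_i}\Big)^{\Pr[J]}=\prod_{i:\,p_i<\infty}\|X_i\|_{p_i}.
\end{align}
For Eq.~\eqref{eq:young43}, let $J$ consist of one uniformly chosen position in $S$ and three outside $S$. This is a basis, because every word meets $S$ in an even number of positions.
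\end{proof}

\begin{lemma}[The leading Schmidt vector]\label{lem:leading}
Let $\theta_0=1$ and assume Eq.~\eqref{eq:cond}. If $X\ge0$ has eigenvalues $\theta$ and $\zeta_2(X)\ge\Phi_2(\theta)$, then its leading unit eigenvector $u$ satisfies $\zeta_2(u)\ge0.92$.
\end{lemma}
\begin{proof}
Put $t=\theta_1$ and write $X=(1-t)\ketbra{u}{u}+G$, where $G$ has eigenvalues $(t,t,\theta_2,\theta_3,\dots)$. Then $\zeta_2(X)=\sum_S(1-t)^{8-|S|}\Lambda_S$, where $\Lambda_S$ has $G$ in the positions $S$ and $\ketbra{u}{u}$ elsewhere. Let $\Lambda_S^*$ be the corresponding terms for $\operatorname{diag}\theta$. We bound $\Lambda_S$ from above by Lemma~\ref{lem:young}, and $\Lambda_S^*$ from below by listing tuples.
\begin{itemize}
\item For $S=\emptyset$, we have $\Lambda_S=\zeta_2(u)^2$ and $\Lambda^*_S=1$.
\item If $1\le|S|\le4$ and $S$ is not a word, its complement contains a basis. Hence $\Lambda_S\le t^{|S|}$. The zero tuple gives $\Lambda_S^*\ge t^{|S|}$.
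\item If $S$ is a word of weight four, or if $|S|=5$, then $S$ contains a word $S_0$ of weight four. Take $J$ to be three positions outside $S$ and a uniform position in $S_0$. This gives $\Lambda_S\le t^{|S|-4}\tr G^4$. The tuples that are constant on $S_0$ and zero elsewhere give $\Lambda_S^*\ge t^{|S|-4}\tr G^4$.
\item If $|S|=6,7,8$, take $J$ uniform among the bases containing the complement of $S$. This gives $\Lambda_S\le\|G\|_3^6$, $\|G\|_{7/3}^7$, $\|G\|_2^8$, respectively. At least $2^{|S|-4}$ words lie inside $S$, so the tuples with entries in $\{0,1\}$ give $\Lambda_S^*\ge2^{|S|-4}t^{|S|}$.
\end{itemize}
Set $z=t/(1-t)\le1/2$ and $\beta=(\sum_{x\ge2}\theta_x^{4/3})^{3/4}/(1-t)$. For $p\ge4/3$ we have $\|G\|_p^p\le(1-t)^p(2z^p+\beta^p)$. Comparing the two expansions gives
\begin{align}\label{eq:three}
1-\zeta_2(u)^2\le{}&28\big[4(z\beta)^3+\beta^6\big]+8\big[(z\beta)^{7/3}(12z^{7/3}+6\beta^{7/3})+\beta^7\big]\nonumber\\
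&+\big[(z\beta)^2(32z^4+24(z\beta)^2+8\beta^4)+\beta^8\big].
\end{align}
Equation~\eqref{eq:cond} says $\|(z,\beta)\|_{4/3}\le(1+z)/3$. By H\"older's inequality, $c_1z+c_2\beta\le(1+z)/3$ whenever $c_1^4+c_2^4\le1$. The choice $(c_1,c_2)=(1/3,0.99)$ gives $\beta\le0.34$. The choice $(0.9,0.75)$ gives $\frac{17}{30}z+\frac34\beta\le\frac13$, and hence $z\beta\le1/15$. With these bounds, the three terms in Eq.~\eqref{eq:three} are less than $0.08$, $0.05$ and $0.02$. Thus $\zeta_2(u)^2\ge0.85>0.92^2$.
\end{proof}

The next lemma sharpens, near stabilizer states, an argument of Refs.~\cite{GNW,HLK}. Like Lemma~\ref{lem:frame}, it uses the fact that the squared expectation values of two anticommuting Pauli strings sum to at most one.

\begin{lemma}\label{lem:fid}
If a unit vector $u$ has $\zeta_2(u)\ge0.92$, then its fidelity with some stabilizer state is at least $29/30$.
\end{lemma}
\begin{proof}
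The Pauli strings with $\langle P\rangle^2>1/2$ commute. After a Clifford unitary, we may assume that they are all diagonal and that $|u_0|^2=1-\epsilon$ is the largest of the $|u_x|^2$. Let $z_a=\langle Z^a\rangle$ and $q=\E_az_a^2=\sum_x|u_x|^4$. The non-diagonal strings contribute at most $(1-q)/2$ to $\zeta_2$. The diagonal ones contribute $1-\E_a(1-z_a^2)(1+z_a^2)$. Hence
\begin{align}
0.08\ge1-\zeta_2(u)\ge(1-q)\big(\tfrac12+\min_az_a^2\big).
\end{align}
First, this gives $\epsilon\le1-q\le0.16$. Next, put $y=\epsilon(1-\epsilon)$. We have $1-q\ge2y$ and $z_a\ge1-2\epsilon$, so $0.08\ge y(3-8y)$. The right side increases with $\epsilon$ on $[0,0.16]$ and exceeds $0.088$ at $\epsilon=1/30$. Therefore $\epsilon<1/30$.
\end{proof}

\begin{lemma}[Adapted Clifford frame]\label{lem:frame}
Let $X\ge0$ have normalized spectrum $\theta$, let $s$ and $\gamma$ be as in Theorem~\ref{th:high}, and let $n>s$. After conjugating $X$ by a Clifford unitary, there is a $k\le s$ such that $|m_{PQ}(X)|\le1-2\gamma$ for all pairs outside the set $\cL$ of Eq.~\eqref{eq:L}.
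\end{lemma}
\begin{proof}
Let $\mathcal G=\{P:m_{PP}>1-4\gamma\}$, and let $2k$ be the rank over $\F$ of its commutation matrix. We first show that $k\le s$.

Suppose not. An alternating matrix of rank $2k$ has an invertible principal submatrix of size $2k$ and, by expansion of the Pfaffian, of every smaller even size. So $\mathcal G$ contains $2s+2$ strings with invertible commutation matrix. They generate a full matrix algebra of size $2^{s+1}$. Let $X'$ be the part of the Pauli expansion of $X$ that commutes with all of them. Every eigenvalue of $X'$ has multiplicity divisible by $2^{s+1}$, so the Hoffman--Wielandt inequality gives $\|X-X'\|_2^2\ge\delta/2$. On the other hand, the part of $X$ that anticommutes with $P$ has squared norm $(1-m_{PP})/2$. Hence $\|X-X'\|_2^2\le(2s+2)\,2\gamma=\delta/4$, a contradiction.

After a Clifford conjugation, the group generated by $\mathcal G$ therefore consists, up to phases, of the strings $Z^a\otimes R$ with $a$ in a subspace of $\F^{n-k}$ and $R\in\cP_k$ arbitrary.

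Now suppose $|m_{PQ}|>1-2\gamma$. The matrix $(m_{PQ})$ is the Gram matrix of the operators $X^{1/2}PX^{1/2}$, and its diagonal entries are at most one. Thus $m_{PP},m_{QQ}\ge m_{PQ}^2>1-4\gamma$, so $P,Q\in\mathcal G$. For any $W\in\mathcal G$, we have $m_{PQ}^2+m_{WW}^2>2(3/4)^2>1$, because $\gamma\le1/16$. So $P\otimes Q^T$ commutes with $W\otimes W^T$, which means that $PQ$ commutes with $W$. Hence $PQ$ is central in the group generated by $\mathcal G$. The strings $P$ and $Q$ then agree on the last $k$ qubits, and $(P,Q)\in\cL$.
\end{proof}

\end{document}
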